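\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\title{Neutrino Mixing and Mass Ratios without Free Neutrino Parameters from $SU(3)$ Family Symmetry and Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a supersymmetric Pati--Salam model with gauged $SU(3)$ family symmetry in which twelve real parameters describe the nineteen measured fermion masses, mixing angles and phases. The angles between the flavon vevs are fixed by integer charges. Neutrino masses come from one operator containing two flavons at $45^\circ$, which gives $m_1=0$ and $m_2/m_3=3-2\sqrt2$. The charged fermion data then determine $\sin^2\theta_{13}=0.023$, $\sin^2\theta_{12}=0.311$, $\sin^2\theta_{23}=0.468$ and $\delta=180^\circ$. Together with two relations among the charged fermions, these agree with current data, with $\chi^2\approx10$ for seven degrees of freedom. The same vacuum suppresses the family-dependent D-terms without requiring degenerate flavon soft masses.
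\end{abstract}

\section{Introduction}

A theory of flavour now has to face precise data in both the quark and the lepton sector. After JUNO \cite{juno}, the two neutrino mass splittings and two of the lepton mixing angles are known at the per cent level \cite{nufit}. The quark mass ratios have reached similar accuracy, and several classic relations among them are under strain \cite{ahs}. A useful measure of a model is the number of continuous parameters it needs to reproduce the nineteen measured quantities: nine charged fermion masses, four CKM parameters and six oscillation parameters.

King and Ross \cite{kr} showed that $SU(3)$ family symmetry and Pati--Salam unification can accommodate small quark mixing together with large lepton mixing. Their neutrino masses and angles depend on undetermined coefficients of order one, so that $\theta_{13}$ could only be estimated. Later work has sharpened the framework in two ways.

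The first leads through tri-bimaximal mixing \cite{vr} to the universal texture zero model \cite{utz,mcmc}. At leading order this has twelve parameters, if the third family masses are counted. We show below that in its sequential dominance limit, $m_1=0$, it violates an exact inequality by about $6\sigma$.

The second uses the Littlest Seesaw \cite{ls}, which has been embedded in $SU(3)\times SO(10)$ \cite{dak}. Its neutrino mass matrix has two parameters once a phase is fixed, and one in a special limit \cite{kn}. Without charged lepton corrections it gives $\sin^2\theta_{12}=0.318$, now $2.6\sigma$ too high. Recent modular variants use three neutrino parameters \cite{shang}.

Outside this framework, the most economical models of all nineteen quantities known to us have fourteen \cite{ding}, fifteen \cite{orb} and sixteen \cite{cjz} real parameters.

In this paper we return to the continuous gauge group of \cite{kr} and construct a model with twelve parameters that fits the present data. The neutrino mass matrix is
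\begin{equation}
m^\nu=m_0\,(AB^T+BA^T),\qquad A\cdot B=\frac1{\sqrt2},
\label{mnu}
\end{equation}
where $A$ and $B$ are real unit vectors fixed by the vacuum. Only its overall scale is free. The same two vectors generate the masses of the light charged fermions, whose ratios then determine the charged lepton rotation and hence the whole lepton mixing matrix.

Matrices of the form $AB^T+BA^T$, with the vectors fitted to the data, are familiar from minimal see-saw models \cite{ghhh}. The mass ratio that follows from Eq.~(\ref{mnu}) is equivalent to an empirical relation found by Alikhanov, who raised the question of its field-theoretic origin \cite{ali}. What is new here is the vacuum that produces this relation and its connection to the quarks and charged leptons. Like the model of \cite{kr}, ours is a bottom-up effective theory, and we state its assumptions as they arise.

Section 2 introduces the fields and their vevs. Section 3 derives the mass matrices, and Section 4 derives the vacuum alignment. The D-terms are treated in Section 5. Section 6 compares the model with experiment, and Section 7 gives our conclusions.

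\section{Family Symmetry and Unification}

The gauge group is
\begin{equation}
SU(3)\times SU(4)\times SU(2)_L\times SU(2)_R\times U(1)^3 .
\end{equation}
We also impose an R-symmetry, $Z_2^u\times Z_2^d$, CP, and the left--right parity $\psi\leftrightarrow\psi^c$ inherited from $SO(10)$. The fields are listed in Table~\ref{fields}. The quarks and leptons $\psi,\psi^c$ are family triplets and are neutral under $U(1)^3$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Field & $SU(3)$ & Pati--Salam & $(Q_A,Q_B,Q_T)$ & odd under & $R$\\
\hline
$\psi$ & $3$ & $(4,2,1)$ & $(0,0,0)$ & & 1\\
$\psi^c$ & $3$ & $(\bar4,1,2)$ & $(0,0,0)$ & & 1\\
$S$ & $\bar3$ & $(1,1,1)$ & $(0,0,0)$ & & 1\\
$\theta,\ \bar\theta$ & $1$ & $(4,1,2),\ (\bar4,1,2)$ & $(0,0,0)$ & & 0\\
$h_f$ & $1$ & $(1,2,2)$ & $(0,0,0)$ & $Z_2^f$ & 0\\
\hline
$\phi_A$ & $\bar3$ & $(1,1,1)$ & $(1,0,0)$ & & 0\\
$\phi_B$ & $\bar3$ & $(1,1,1)$ & $(0,1,0)$ & & 0\\
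$\phi_T$ & $\bar3$ & $(1,1,1)$ & $(0,0,1)$ & & 0\\
$\eta_1$ & $3$ & $(1,1,1)$ & $(-1,0,0)$ & & 0\\
$\eta_2$ & $3$ & $(1,1,1)$ & $(1,-2,0)$ & & 0\\
$\eta_3$ & $3$ & $(1,1,1)$ & $(0,2,0)$ & & 0\\
\hline
$\xi_T^f$ & $1$ & $(1,1,1)$ & $(0,0,-2)$ & $Z_2^f$ & 0\\
$\Sigma^f$ & $1$ & $(15,1,1)$ & $(-2,0,0)$ & $Z_2^f$ & 0\\
$\xi_+^f,\ \xi_-^f$ & $1$ & $(1,1,1)$ & $(-1,-1,0)$ & $Z_2^f$ & 0\\
$\xi_{AT}$ & $1$ & $(1,1,1)$ & $(-1,0,-1)$ & $Z_2^d$ & 0\\
$\xi_\nu$ & $1$ & $(1,1,1)$ & $(-1,-1,0)$ & & 0\\
\hline
\end{tabular}
\caption{Superfields and charges, with $f=u,d$. The fields $\xi_-^f$ are odd under left--right parity. The parity partners of $\theta,\bar\theta$ have no vevs and are omitted.}
\label{fields}
\end{table}

The fields $\theta,\bar\theta$ break the Pati--Salam group. We take the light Higgs doublets to be the up-type doublet of $h_u$ and the down-type doublet of $h_d$, as in \cite{atoz}. Anomalies are assumed to be cancelled by further fields without vevs.

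One Abelian factor has a Fayet--Iliopoulos (FI) term. In the basis
\begin{equation}
2Q_A+Q_B,\qquad 3Q_A-Q_T,\qquad Q_T
\label{basis}
\end{equation}
the FI terms are $(0,0,v^2)$. The use of several $U(1)$'s with a single FI term to fix ratios of vevs is known from Abelian flavour models \cite{ilr}. Here it will fix a direction in family space.

The triplets $\eta_i$ acquire vevs $v_\eta\gg v$ and define an orthonormal frame. The antitriplets $\phi_A,\phi_B,\phi_T$ acquire vevs of order $v$. We show in Section 4 that in this frame their directions are
\begin{equation}
A=(1,0,0),\qquad B=\frac1{\sqrt2}(1,1,0),\qquad T=\frac13(\sqrt2,\sqrt5,\sqrt2).
\label{vev}
\end{equation}
For the mass matrices it is more convenient to put $T$ along the third axis. The same scalar products are reproduced by
\begin{equation}
T=(0,0,1),\quad A=\frac13(0,\sqrt7,\sqrt2),\quad
B=\Big(-\frac1{\sqrt7},\ \frac{7-\sqrt{10}}{3\sqrt{14}},\ \frac{2+\sqrt{10}}6\Big).
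\label{vev2}
\end{equation}

We refer to the fields in the last block of Table~\ref{fields} collectively as $\xi$. Their vevs, taken to be much smaller than $v$, set the sizes of the operators and are inputs. We assume that they are real, except for that of $\Sigma^u$, which is the only source of CP violation. F-terms can fix such phases to discrete values \cite{akls}, but we do not construct the potential of these fields.

\section{The Model}

\subsection{Operators}

Consider an operator made of $\psi\psi^ch_f$, $n$ fields $\phi$ and $n'$ fields $\xi$. The charge $Q_A+Q_B+Q_T$ is $1$ for each $\phi$ and $-2$ for each $\xi$, so $n=2n'$. Invariance under $SU(3)$ requires $n\equiv2\pmod 3$. The leading operators therefore have $(n,n')=(2,1)$, and the next ones contain nine more fields.

In a leading operator the charges of $\xi$ select the pair of flavons, $Z_2^u\times Z_2^d$ selects the Higgs field, and parity selects the symmetric or antisymmetric combination. Write $\psi_a=\psi_i\phi_a^i$ and $\psi^c_a=\psi^c_i\phi_a^i$. With couplings and messenger masses suppressed, the complete list is
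\begin{align}
P_{\rm Yuk}={}&\sum_{f=u,d}h_f\Big[\xi_T^f\,\psi_T\psi^c_T+\psi_A\Sigma^f\psi^c_A
+\sum_\pm\xi_\pm^f\,(\psi_B\psi^c_A\pm\psi_A\psi^c_B)\Big]\nonumber\\
&+h_d\,\xi_{AT}\,(\psi_A\psi^c_T+\psi_T\psi^c_A).
\label{pyuk}
\end{align}
The same counting applies to operators containing $\psi\psi(h_u\bar\theta)^2$, where only $\xi_\nu$ has the right $Z_2$ charges. Including the renormalisable coupling of $S$, we have
\begin{equation}
P_{\nu}=\xi_\nu\,(\psi_Ah_u\bar\theta)(\psi_Bh_u\bar\theta)+S^i\psi^c_i\,\theta .
\label{pmaj}
\end{equation}

\subsection{Messengers}

The symmetries do not forbid further insertions of $\eta_i$ or $\theta\bar\theta$. Their absence from Eq.~(\ref{pyuk}) is a property of the messengers, which we take to have renormalisable couplings. We neglect operators generated at the Planck scale.

For all terms except $\psi_T\psi^c_T$ we take the messengers to be vector-like family singlets in the Pati--Salam representations of $\psi$ and $\psi^c$. The first term of Eq.~(\ref{pmaj}) also needs Pati--Salam singlets that are odd under $Z_2^u$. None of these fields has a cubic coupling to $\eta_i$, and $\theta,\bar\theta$ mix only their neutral components. They correct the kinetic terms of $\psi,\psi^c$ at order $v^2/M^2$, where $M$ is the mass of the messengers that mix with $\psi,\psi^c$. This can be as small as the Yukawa couplings they generate, which are of order $10^{-3}$ or less.

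The large term $\psi_T\psi^c_T$ is generated by Higgs messengers \cite{hm}. We use three pairs of bidoublets, with $H_1,H_3,H_6$ in the $1,\bar3,\bar6$ of $SU(3)$:
\begin{equation}
\bar H_1\Big(M_1H_1-\sum_f\xi_T^fh_f\Big)+\bar H_3(M_3H_3-\phi_TH_1)+\bar H_6(M_6H_6-\phi_TH_3)+\psi\psi^cH_6 .
\end{equation}
These fields have $Q_A=Q_B=0$, so they cannot couple to $\eta_i$ either. Their mixing can be large, since it only renormalises the light Higgs doublets.

Finally, we allow the three Yukawa matrices to have independent normalisations $N_u,N_d,N_e$. A ratio $N_d/N_e<1$ arises if $d^c$ mixes through $\bar\theta$ with a heavy family triplet in the $(6,1,1)$, and $SU(3)$ makes this mixing family independent. We therefore do not impose $b$--$\tau$ unification.

\subsection{The Yukawa matrices}

The vev of $\Sigma^d$ lies along $B-L$ and supplies the Georgi--Jarlskog factor \cite{gj}, $x_d=1$ and $x_e=-3$. For $f=d,e$, Eq.~(\ref{pyuk}) gives
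\begin{equation}
\frac{Y^f}{N_f}=TT^T+\frac97x_fg\,AA^T+\frac3{\sqrt7}k\,(AT^T+TA^T)-3p\,BA^T+3q\,AB^T,
\label{yvec}
\end{equation}
with four real parameters $p,q,g,k$. The numerical factors are a convenient normalisation. Inserting Eq.~(\ref{vev2}), we obtain
\begin{equation}
\frac{Y^f}{N_f}=\begin{pmatrix}
0&p&\rho p\\
-q&w_f&\rho w_f+k_+\\
-\rho q&\rho w_f+k_-&1+\rho^2w_f+\rho(k_++k_-)
\end{pmatrix},
\label{ymat}
\end{equation}
where
\begin{gather}
w_f=x_fg-\beta(p-q),\qquad k_+=k+\zeta q,\qquad k_-=k-\zeta p,\label{w}\\
\rho=\sqrt{\tfrac27}=0.534522,\quad \beta=\frac{7-\sqrt{10}}{3\sqrt2}=0.904560,\quad \zeta=3\sqrt{\tfrac5{14}}=1.792843 .\nonumber
\end{gather}
The matrix $Y^u$ has the same form, with $k=0$, real $p_u,q_u$ and complex $w_u$.

The matrix in Eq.~(\ref{ymat}) has determinant $pq$ and cofactor matrix
\begin{equation}
C=\begin{pmatrix}
w_f-k_+k_-&q(1+\rho k_-)&-qk_-\\
-p(1+\rho k_+)&\rho^2pq&-\rho pq\\
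pk_+&-\rho pq&pq
\end{pmatrix}.
\end{equation}
Its squared singular values are therefore the roots of
\begin{equation}
z^3-I_1z^2+I_2z-(pq)^2=0,\qquad I_1=\sum_{ij}|Y^f_{ij}/N_f|^2,\quad I_2=\sum_{ij}|C_{ij}|^2 .
\label{cubic}
\end{equation}
The heaviest left-handed state is the leading eigenvector of $YY^\dagger$. The lightest is the leading eigenvector of $C^*C^T$.

\subsection{Neutrino masses}

The second term of Eq.~(\ref{pmaj}) pairs $\nu^c$ with $S$ at the Pati--Salam scale. The equation of motion of $S$ sets $\nu^c=0$, so the Dirac couplings in Eq.~(\ref{pyuk}) give no light neutrino mass \cite{ww}. The first term, generated by see-saw exchange of the singlet messengers, gives Eq.~(\ref{mnu}).

For any two unit vectors with $A^\dagger B=\cos\alpha$ and $0<\alpha\le\pi/2$, the vectors
\begin{equation}
\nu_3=\frac{A+B}{2\cos(\alpha/2)},\qquad \nu_2=\frac{A-B}{2\sin(\alpha/2)}
\label{nu}
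\end{equation}
are orthonormal, and \cite{ghhh}
\begin{equation}
AB^T+BA^T=(1+\cos\alpha)\,\nu_3\nu_3^T-(1-\cos\alpha)\,\nu_2\nu_2^T .
\label{diag}
\end{equation}
Thus $m_1=0$ and $m_2/m_3=\tan^2(\alpha/2)$. For $\alpha=45^\circ$,
\begin{equation}
\frac{m_2}{m_3}=3-2\sqrt2,\qquad \frac{\Delta m^2_{21}}{\Delta m^2_{31}}=17-12\sqrt2=0.02944 .
\label{ratio}
\end{equation}
Equivalently, $(m_3+m_2)/(m_3-m_2)=1/\cos\alpha=\sqrt2$. This is the relation of \cite{ali}, where the JUNO data are shown to give $1.4143^{+0.0036}_{-0.0038}$.

The twelve real parameters of the model are
\begin{equation}
N_u,\ N_d,\ N_e,\ m_0;\qquad p,\ q,\ g,\ k;\qquad p_u,\ q_u,\ {\rm Re}\,w_u,\ {\rm Im}\,w_u .
\end{equation}
Lepton mixing depends only on $p,q,g,k$.

\section{Spontaneous Symmetry Breaking}

We now derive Eq.~(\ref{vev}) at tree level, with canonical kinetic terms. We introduce six family singlets with $R=2$. The three $X_i$ are neutral, and the $Z_i$ carry the charges required by
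\begin{align}
P={}&X_0(\det E-v_\eta^3)+X_1(\eta_1\phi_A-\mu_A^2)+X_2\big[(\eta_1\phi_B)(\eta_2\phi_B)-\mu_B^4\big]\nonumber\\
&+Z_1\,\eta_2\phi_A+Z_2\,\eta_3\phi_A+Z_3\,\eta_3\phi_B .
\label{drive}
\end{align}
Here $E$ is the matrix with rows $\eta_i$, and $\mu_{A,B}^2\sim vv_\eta$ are real. A general coupling of the $X_i$ to the three neutral invariants takes this form after a linear redefinition. The allowed higher term $Z_1(\eta_2\phi_B)^2$ has a relative effect $vv_\eta/M_X^2$, where $M_X\gg v_\eta$ is the mass suppressing the non-renormalisable terms, and we drop it. The field $\phi_T$ cannot appear without some $\xi$, because of its charge $Q_T$.

\paragraph{D-flatness.}
Let $\Phi=\sum_a\phi_a\phi_a^\dagger$, and let $\Phi_0$ be its traceless part. The $SU(3)$ D-terms vanish if and only if $E^\dagger E=n_0+\Phi$ for some number $n_0$. Since $\det E=v_\eta^3>0$, an $SU(3)$ rotation makes $E$ Hermitian and positive. Hence
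\begin{equation}
E=(n_0+\Phi)^{1/2},\qquad |\eta_i|^2=n_0+\Phi_{ii} .
\label{E}
\end{equation}
Expanding $\det(n_0+\Phi)=v_\eta^6$ gives
\begin{equation}
n_0=v_\eta^2-\frac13{\rm tr}\,\Phi+\frac{{\rm tr}\,\Phi_0^2}{6v_\eta^2}+O(v^6/v_\eta^4).
\label{n0}
\end{equation}
By Eq.~(\ref{basis}), the Abelian D-terms vanish when
\begin{equation}
|\phi_T|^2=v^2,\qquad |\phi_A|^2-|\eta_1|^2+|\eta_2|^2=\frac{v^2}3,\qquad
|\phi_B|^2-2|\eta_2|^2+2|\eta_3|^2=-\frac{2v^2}3 .
\end{equation}
The large quantity $n_0$ cancels from these equations. Using ${\rm tr}\,\Phi=\sum_a|\phi_a|^2$, their solution is
\begin{equation}
\Phi_{11}=|\phi_A|^2+\tfrac12|\phi_B|^2+\tfrac29v^2,\qquad
\Phi_{22}=\tfrac12|\phi_B|^2+\tfrac59v^2,\qquad \Phi_{33}=\tfrac29v^2 .
\label{Phi}
\end{equation}

\paragraph{F-flatness.}
At leading order $E$ is $v_\eta$ times the unit matrix. The F-terms of Eq.~(\ref{drive}) then vanish for $X_i=Z_i=0$ and
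\begin{equation}
\phi_A=(\mu_A^2/v_\eta,0,0),\qquad \phi_B=(b_1,b_2,0),\qquad b_1b_2=\mu_B^4/v_\eta^2 .
\end{equation}
Write $\phi_T=(t_1,t_2,t_3)$ and $\Delta=\frac12(|b_1|^2-|b_2|^2)$. Then Eq.~(\ref{Phi}) becomes
\begin{equation}
|t_1|^2=\tfrac29v^2-\Delta,\qquad |t_2|^2=\tfrac59v^2+\Delta,\qquad |t_3|^2=\tfrac29v^2 .
\label{t}
\end{equation}
There are eighteen complex fields, six constraints and eleven broken generators, so one complex modulus remains. Its coordinates are $\Delta$ and the phase $\omega=\arg(b_1t_2/b_2t_1)$.

\paragraph{Soft masses.}
The modulus is fixed by the soft masses $m_i^2$ of $\eta_i$ and $m_a^2$ of $\phi_a$. We take the trilinear soft terms of this sector to be negligible. Define
\begin{equation}
\bar m^2=\tfrac13\sum_i m_i^2,\qquad \hat m_A^2=m_A^2+m_1^2-\bar m^2,\qquad \hat m_B^2=m_B^2+\tfrac12(m_1^2+m_2^2)-\bar m^2 .
\end{equation}
From Eqs.~(\ref{E}), (\ref{n0}) and (\ref{Phi}), the potential along the flat direction is
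\begin{equation}
V={\rm const}+\hat m_A^2|\phi_A|^2+\hat m_B^2|\phi_B|^2+\frac{\bar m^2}{2v_\eta^2}\,{\rm tr}\,\Phi_0^2+\dots
\end{equation}

At leading order only $|\phi_B|^2=|b_1|^2+|b_2|^2$ varies. Since $b_1b_2$ is fixed, the minimum for $\hat m_B^2>0$ is at $|b_1|=|b_2|$. This step is the mechanism used in \cite{kr} to obtain maximal atmospheric mixing. Here it gives $\alpha=45^\circ$. It also sets $\Delta=0$ in Eq.~(\ref{t}).

The phase $\omega$ first appears at order $v^4/v_\eta^2$, in two places. Let $\Pi=|b_1b_2t_1t_2|$. First, ${\rm tr}\,\Phi_0^2$ contains $2|\Phi_{12}|^2$, whose phase-dependent part is $4\Pi\cos\omega$. Second, the F-terms constrain $\sigma=E\phi_B$, so that
\begin{equation}
|\phi_B|^2=\sigma^\dagger(n_0+\Phi)^{-1}\sigma=\frac{|\sigma|^2}{v_\eta^2}-\frac{\sigma^\dagger\Phi_0\sigma}{v_\eta^4}+\dots ,
\end{equation}
whose phase-dependent part is $-2\Pi\cos\omega/v_\eta^2$. The corresponding term in $|\phi_A|^2$ involves only $(\Phi_0)_{11}$ and is independent of $\omega$. Thus
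\begin{equation}
V(\omega)=-\frac{2\Pi}{v_\eta^2}\,(\hat m_B^2-\bar m^2)\cos\omega .
\end{equation}

Throughout the open region
\begin{equation}
\hat m_B^2>\max(0,\bar m^2)
\end{equation}
the minimum is therefore at $\Delta=\omega=0$. Gauge transformations make all the $t_i$ positive, and $b_1=b_2$ is then real. This is Eq.~(\ref{vev}). The corrections are of order $v^2/v_\eta^2$, and of order $\xi^2/v^2$ from the fields we have omitted.

The results $\alpha=45^\circ$ and $\omega=0$ do not depend on the integers in Eq.~(\ref{basis}). Other integers would only change the three fractions in Eq.~(\ref{t}), provided these remain positive.

\section{SUSY Breaking D-terms}

The D-term of a gauged family symmetry adds a traceless Hermitian matrix $\mathcal D$ to the sfermion squared masses. Generically $\mathcal D$ is as large as the soft terms, which gives excessive flavour violation. In \cite{kr} it is suppressed by taking conjugate flavons to have equal soft masses. Another possibility uses an additional family-independent $U(1)$ with a much larger gauge coupling \cite{mtw}. Neither condition is needed here.

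Let $D$ denote the vector of Abelian D-terms and $q_i$ the charge vector of $\eta_i$. At leading order, stationarity of the full potential with respect to the $\eta_i$ gives
\begin{equation}
\mathcal D_{ij}+(m_i^2+q_i\cdot D+\lambda)\,\delta_{ij}=0,
\label{Deq}
\end{equation}
where $\lambda$ is proportional to $F_{X_0}$. The other F-terms are fixed by the equations for $\phi_A$ and $\phi_B$. For example $F_{X_1}\sim m^2v/v_\eta$, where $m$ is a typical soft mass. They contribute to Eq.~(\ref{Deq}) only at order $m^2v^2/v_\eta^2$. Hence $\mathcal D$ is diagonal at leading order.

Since $\phi_T$ does not appear in Eq.~(\ref{drive}), its stationarity condition contains only its soft mass and the D-terms. This condition says that $\phi_T$ is an eigenvector of $\mathcal D$. A diagonal matrix that has an eigenvector with no vanishing component is a multiple of the unit matrix. As $\mathcal D$ is traceless, it vanishes at this order:
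\begin{equation}
\mathcal D=m^2\times O\big(v^2/v_\eta^2,\ \xi^2/v^2\big).
\end{equation}
The differences between the flavon soft masses are absorbed by the Abelian D-terms, to which the squarks and sleptons do not couple.

\section{Phenomenology}

\subsection{Why the texture must be asymmetric}

Suppose that $m^\nu=x\,AA^T+x'(AB^T+BA^T)$, with arbitrary complex coefficients and vectors and with normal ordering. Redefining $B$ removes the first term, so Eqs.~(\ref{nu}) and (\ref{diag}) apply. They give $A=\cos(\alpha/2)\,\nu_3+\sin(\alpha/2)\,\nu_2$ up to a phase. The electron component of $A$ therefore satisfies
\begin{equation}
|A_e|\ \ge\ \frac{\sqrt{m_2}\,|U_{e2}|-\sqrt{m_3}\,|U_{e3}|}{\sqrt{m_2+m_3}}=0.0706\pm0.0026,
\label{lower}
\end{equation}
where we have used the data of \cite{nufit}.

Now suppose that $Y^e$ contains the structures of Eq.~(\ref{yvec}), with any complex coefficients, but is symmetric. Write $Y^e=FKF^T$, where $F$ has columns $B,A,T$. Since $K_{11}=K_{13}=0$, we have $A^T(Y^e)^{-1}A=(K^{-1})_{22}=0$. In the mass basis this reads $\sum_\ell A_\ell^2/y_\ell=0$, and so
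\begin{equation}
|A_e|^2\le\frac{y_e}{y_\mu}|A_\mu|^2+\frac{y_e}{y_\tau}|A_\tau|^2 .
\label{upper}
\end{equation}

Both hypotheses hold in the leading-order universal texture zero model \cite{utz,mcmc} when $m_1=0$. There $A=(0,1,1)/\sqrt2$ up to phases, and the $\tau$ direction lies within $0.1$ radians of the third axis. Hence $|A_\mu|^2$ and $|A_\tau|^2$ are below $0.6$, and Eq.~(\ref{upper}) gives $|A_e|\le0.055$. This is $6\sigma$ below Eq.~(\ref{lower}). The argument does not cover versions of that model with appreciable $m_1$ or with further operators.

Our model evades Eq.~(\ref{upper}) because $p\neq q$ in magnitude. The asymmetry is not adjusted to fit the neutrino data. Eq.~(\ref{w}) gives
\begin{equation}
|w_e|-3w_d=4\beta\,(p-q),
\end{equation}
so it is fixed by the observed departure from the Georgi--Jarlskog mass relations. It enhances the electron mixing angle from $\sqrt{y_e/y_\mu}$ to approximately $\sqrt{p/q}\,\sqrt{y_e/y_\mu}$. We find $p/q\approx1.4$ and $|A_e|=0.071$, as Eq.~(\ref{lower}) requires.

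\subsection{Masses and mixing angles}

We use the charged fermion data of \cite{ahs} at the unification scale, for $\tan\beta=5$ and superpartners at 3~TeV, without threshold corrections. The ratios of first to second family masses, $|V_{us}|$, $|V_{ub}/V_{cb}|$ and the CKM phase $\delta_q$ are stable under running.

The quoted values $y_\mu/y_s=4.33\pm0.06$ and $y_\tau/y_b=1.309\pm0.013$ give $y_s/y_b=0.0178\pm0.0003$. This is $0.948$ times its value at $M_Z$, and $|V_{cb}|$ scales by the same factor \cite{op}. We take $y_c/y_t=0.0028$ as an input whose precise value has little effect. Running rescales the $\tau$ components of the neutrino vectors by about $y_\tau^2\ln(M_{\rm GUT}/M_{\rm SUSY})/16\pi^2\approx4\times10^{-4}$, which we neglect.

Consider the point
\begin{gather}
p=0.004844,\quad q=0.003485,\quad g=0.019278,\quad k=0.0257,\nonumber\\
p_u=2.82\times10^{-4},\quad q_u=5.5\times10^{-5},\quad w_u=(1.46-2.37\,i)\times10^{-3}.
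\label{point}
\end{gather}
It was chosen to match the charged fermion data using the formulae of Section 3.3; no numerical minimisation has been performed. Eq.~(\ref{cubic}) gives the following singular values, in units of $N_f$:
\begin{center}
\begin{tabular}{c|cc|ccc}
 & $I_1$ & $I_2$ & first family & second & third\\
\hline
$e$ & $1.022427$ & $3.58965\times10^{-3}$ & $2.8176\times10^{-4}$ & $0.059355$ & $1.00941$\\
$d$ & $1.066452$ & $3.43096\times10^{-4}$ & $9.126\times10^{-4}$ & $0.017916$ & $1.03254$\\
$u$ & $1.00041$ & $7.8312\times10^{-6}$ & $5.54\times10^{-6}$ & $0.002798$ & $1.00020$
\end{tabular}
\end{center}
The lightest and heaviest left singular vectors are
\begin{align}
e&\propto(1,\ 0.08237,\ -0.002597),&\tau&\propto(0.002495,\ 0.001228,\ 1),\nonumber\\
d&\propto(1,\ -0.27122,\ 0.008426),&b&\propto(0.002633,\ 0.040775,\ 1),\\
u&\propto(1,\ -0.05312+0.08622\,i,\ (5-8i)10^{-6}),&t&\propto(0.000151,\ 0.000883-0.001265\,i,\ 1).\nonumber
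\end{align}
After normalisation, the products $V_{ij}=u_i^\dagger d_j$ give
\begin{equation}
|V_{ud}|=0.97428,\quad |V_{ub}|=0.003520,\quad |V_{td}|=0.008053,\quad 1-|V_{tb}|^2=0.001596 .
\end{equation}
These determine the CKM matrix, with the sign of $\delta_q$ set by that of ${\rm Im}\,w_u$.

The neutrino vectors contain no parameters. From Eqs.~(\ref{vev2}) and (\ref{nu}),
\begin{equation}
\nu_2=(0.49383,\ 0.70558,\ -0.50822),\qquad \nu_3=(-0.20455,\ 0.66232,\ 0.72076),
\end{equation}
and the massless state is $\nu_1=(0.84515,-0.25198,0.47140)$. Their overlaps with $e$ and $\tau$ are
\begin{equation}
|U_{e2}|=0.55141,\quad |U_{e3}|=0.15135,\quad |U_{\tau3}|=0.72106,\quad |U_{\tau1}|=0.47320 .
\end{equation}
The first three give the mixing angles. The lepton mass matrices are real, so $\delta$ is $0$ or $180^\circ$. The value of $|U_{\tau1}|$ equals $s_{12}s_{23}+c_{12}c_{23}s_{13}$, which selects $\delta=180^\circ$.

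\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|r|}
\hline
Observable & Model & Data & Pull\\
\hline
$y_e/y_\mu$ & $0.004747$ & $0.004747$ & input\\
$y_\mu/y_\tau$ & $0.0588$ & $0.0588$ & input\\
$y_u/y_c$ & $0.00198$ & $0.00198\pm0.00005$ & input\\
$y_c/y_t$ & $0.0028$ & $0.0028$ & input\\
$|V_{cb}|$ & $0.0398$ & $0.0398\pm0.0004$ & input\\
$|V_{us}|$ & $0.2253$ & $0.2251\pm0.0008$ & $+0.3$\\
$|V_{ub}/V_{cb}|$ & $0.0884$ & $0.0882\pm0.0021$ & $+0.1$\\
$y_d/y_s$ & $0.05094$ & $0.05024\pm0.00056$ & $+1.2$\\
$y_s/y_b$ & $0.01735$ & $0.0178\pm0.0003$ & $-1.5$\\
$\delta_q$ & $1.110$ & $1.139\pm0.023$ & $-1.2$\\
\hline
$\Delta m^2_{21}/\Delta m^2_{31}$ & $0.02944$ & $0.02964\pm0.00033$ & $-0.6$\\
$\sin^2\theta_{12}$ & $0.3112$ & $0.3039^{+0.0054}_{-0.0055}$ & $+1.3$\\
$\sin^2\theta_{13}$ & $0.02291$ & $0.02240^{+0.00052}_{-0.00057}$ & $+1.0$\\
$\sin^2\theta_{23}$ & $0.468$ & $0.480^{+0.076}_{-0.015}$ & $-0.8$\\
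$\delta$ (degrees) & $180$ & $207^{+24}_{-38}$ & $-0.7$\\
\hline
\end{tabular}
\caption{The fifteen dimensionless observables obtained from the eight real numbers in Eq.~(\ref{point}). Neutrino data are from NuFit 7.0 \cite{nufit} (normal ordering, variant ATM-IC23). The remaining four parameters fix $y_t$, $y_b$, $y_\tau$ and $m_3$.}
\label{fit}
\end{table}

The results are collected in Table~\ref{fit}. The squared pulls add up to $\chi^2\approx10$ for $19-12=7$ degrees of freedom. This figure is indicative, because we treat the errors as independent. The caveat matters most for $y_s/y_b$. Its error may be overestimated, since $y_s$ and $y_b$ share a dependence on $\alpha_s$, but it also omits threshold corrections at the per cent level.

The lepton angles are insensitive to the remaining freedom. The least constrained parameter is $p-q$. For $(p,q,g,k)=(0.004780,\,0.003531,\,0.019313,\,0.02554)$ the inputs are essentially unchanged, while $y_d/y_s$ moves to $0.0503$, close to its central value. The same calculation then gives $\sin^2\theta_{13}=0.0231$, $\sin^2\theta_{12}=0.3104$ and $\sin^2\theta_{23}=0.468$. The CKM phase is more sensitive, and moves to about $1.06$ once the up sector is readjusted. The model therefore prefers $m_s/m_d\approx19.6$ to the present central value $19.9$.

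With the measured $\Delta m^2_{31}$, the absolute masses are
\begin{equation}
(m_1,m_2,m_3)=(0,\ 8.60,\ 50.1)\ {\rm meV},\qquad
m_{\beta\beta}=m_2|U_{e2}|^2-m_3|U_{e3}|^2=1.47\ {\rm meV}.
\end{equation}
The relative sign in $m_{\beta\beta}$ is fixed by Eq.~(\ref{diag}).

These values hold at leading order in the small ratios of Sections 3.2 and 4. To gauge the corrections, note that a shift $\delta\alpha$ changes the ratio of splittings by the fraction $4\,\delta\alpha/\sin\alpha$. This is $0.6\%$ for $\delta\alpha=10^{-3}$, about half the present experimental error.

\section{Summary and Conclusions}

We have constructed an $SU(3)\times$Pati--Salam model in which the angles between the flavon vevs are pure numbers. The neutrino mass matrix is then fixed up to its scale, and all five dimensionless oscillation parameters follow once the charged fermions are fitted. The model reproduces nineteen measured quantities with twelve continuous parameters. It gives a dynamical origin for the relation $(m_3+m_2)/(m_3-m_2)=\sqrt2$, and it controls the family D-terms without degenerate flavon masses.

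The construction is not a complete ultraviolet theory. The sizes of the $\xi$ vevs, and hence the mass hierarchies, are inputs. The parameter count relies on the assumption that only $\Sigma^u$ breaks CP. We have specified the messengers only in part, and have not studied Planck-scale operators, the running of the gauge couplings above the messenger masses, or baryogenesis. The discrete choices, in particular the field content and the integers in Eq.~(\ref{basis}), were made with the present data in view.

The decisive tests therefore lie in future measurements. JUNO aims to determine $\sin^2\theta_{12}$ to about $0.5\%$ \cite{junofuture}, which will separate our value $0.311$ from the present central value $0.304$. The model would also be excluded by inverted ordering, by $\theta_{23}$ in the upper octant, or by the observation of CP violation in neutrino oscillations.

\end{document}
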